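\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title[Loss of phase coherence in Kuramoto lattices]{Disorder-induced rotation and the loss of phase coherence in Kuramoto lattices}
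\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study oscillators on $\Z^d$ with local interactions and independent quenched frequencies. Our first result is a dynamical Imry--Ma theorem. For $d\le2$, a class of frequency laws that includes the Gaussian and Lorentzian laws, and any initial condition independent of the frequencies, the set of limit points of the quenched law is almost surely invariant under rotations. The system therefore never converges to a state with a preferred phase. This holds for the Kuramoto lattice at every coupling and every noise level, including zero noise. It holds in fact for every local rotation invariant Lipschitz dynamics, and in that generality it fails for $d\ge3$. Our second result identifies the critical dimension four in the Kuramoto lattice with Gaussian frequencies and large coupling $K$. We determine the order parameter up to an error that vanishes as $K\to\infty$. For $d\ge3$ the estimate holds up to exponentially long times, and without noise it holds for all times on tori of side up to $e^{cK^2}$. Coherence is lost for $d\le3$, follows the predicted law $L^{-1/(16\pi^2K^2)}$ on the four-dimensional torus of side $L$, and persists for $d\ge5$.
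\end{abstract}

\maketitle

\section{Introduction}

\subsection{Long time dynamics beyond the mean-field case}
Lu\c con and Poquet \cite{LP} proved that a synchronized mean-field population of $N$ noisy rotators with small symmetric quenched frequencies turns as a whole. The speed is of order $N^{-1/2}$ and is determined by the imbalance of the sample of frequencies. The effect disappears if $N\to\infty$ at a fixed time.

On a lattice the effect survives the limit of infinite volume. Every finite region has its own imbalance and tends to turn at its own speed, and the question is whether the coupling can hold these regions together. This is the problem of the \emph{lower critical dimension} for synchronization \cite{SSK,Daido,SM}. Linearization, scaling arguments and simulations indicate that a common phase can be maintained only in dimension greater than four \cite{HPC,HCPT}.

The analogous statement for equilibrium spin systems in a random field is the prediction of Imry and Ma \cite{IM}, proved by Aizenman and Wehr \cite{AW} through the fluctuations of the free energy. Random frequencies drive the system out of equilibrium, and no free energy is available. The purpose of this paper is to obtain results of Imry--Ma type from the dynamics itself.

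\subsection{The Kuramoto lattice with disorder}
The model is
\begin{equation}\label{eq:K}
\dd\theta_x=\omega_x\dd t+K\sum_{y\sim x}\sin(\theta_y-\theta_x)\dd t+\sigma\dd B_x .
\end{equation}
Here $x$ runs over $\Z^d$ or over the torus $\T_L=(\Z/L\Z)^d$, $L\ge3$, and the sum is over nearest neighbors. We take $K>0$ and $\sigma\ge0$. The frequencies $\omega_x$ are i.i.d., and the $B_x$ are independent standard Brownian motions. The fields $\omega$, $B$ and $\theta(0)$ are independent. The phases are lifted to $\R$, with $\theta_x(0)\in[0,2\pi)$. We write $|x|$ for the graph distance from $x$ to the origin.

On the torus, with $\bar\theta$ the spatial mean of $\theta$, the order parameter is
\[
Z_L(t)=L^{-d}\sum_{x\in\T_L}e^{i(\theta_x(t)-\bar\theta(t))}.
\]
On $\Z^d$, starting from $\theta(0)=0$, its role is played by $m(t)=\E e^{i\theta_0(t)}$. By the ergodic theorem, $m(t)$ is almost surely the spatial average of $e^{i\theta_x(t)}$.

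\subsection{The linear theory}
Let the frequencies be standard Gaussian. Replacing the sine by its argument and dropping the noise gives
\begin{equation}\label{eq:lin}
\partial_tu=\omega+K\Delta u,\qquad u(0)=0,
\end{equation}
where $-\Delta$ has symbol $\lambda(k)=2\sum_i(1-\cos k_i)$. We denote by $Z_L^{\rm lin}$ the order parameter of $u$. On $\Z^d$ we have $\E e^{iu_0(t)}=e^{-V(t)/2}$, with
\begin{equation}\label{eq:V}
V(t)=\frac1{K^2}\int_0^{Kt}\!\!\int_0^{Kt}p_{s+s'}(0)\dd s\dd s',\qquad p_s=e^{s\Delta}\ind_{\{0\}} .
\end{equation}
Since $p_s(0)\sim(4\pi s)^{-d/2}$, the variance $V$ is bounded exactly when $d\ge5$. This computation is the basis of the prediction in \cite{HPC}. It does not apply directly to \eqref{eq:K}, where neighbors can slip past each other by full turns and the linearized couplings $K\cos(\theta_y-\theta_x)$ can be negative.

\subsection{Long time behavior}
A box of side $\ell$ has a mean frequency of order $\ell^{-d/2}$, so it needs a time $\ell^{d/2}$ to turn by an angle of order one. Its center feels the exterior only after a time of order $\ell$ at the earliest, whatever the dynamics. At strong coupling the transmission is diffusive and takes a time $\ell^2$. The first comparison singles out $d=2$ and the second singles out $d=4$. We prove one theorem for each comparison, and both theorems include the marginal dimension.

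\section{Main results and strategy of proof}

\subsection{The results}

\subsubsection{Admissible disorder and local dynamics}
\begin{definition}\label{def:adm}
A frequency law is \emph{admissible} if it has a finite moment of some positive order and a positive $C^2$ density $g$ with $(\log g)''\ge-\gamma$ for some $\gamma<\infty$.
\end{definition}
Gaussian and Lorentzian laws are admissible. So is the convolution of any compactly supported law with a Gaussian of arbitrarily small variance. No symmetry is required.

Fix $q\ge1$ and let $\cB$ be the Banach space of fields $X:\Z^d\to\R^q$ with
\[
\|X\|_*=\sum_xe^{-|x|}|X_x|<\infty .
\]
The first coordinate of $X_x$ is the phase $\theta_x$. Let $\mathbf e\in\cB$ be the constant field $(1,0,\dots,0)$, and write $\omega\mathbf e$ for the field $(\omega_x,0,\dots,0)$. For an admissible law, $\omega\mathbf e\in\cB$ almost surely.

\begin{definition}\label{def:dyn}
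A \emph{local rotation invariant dynamics} is an equation
\begin{equation}\label{eq:gen}
X(t)=\xi(t)+t\,\omega\mathbf e+\int_0^tF(X(s))\dd s .
\end{equation}
Here $F:\cB\to\cB$ is Lipschitz and satisfies $F(X+\alpha\mathbf e)=F(X)$ for all $\alpha\in\R$, and $\xi$ is a random continuous path in $\cB$, independent of $\omega$.
\end{definition}
The path $\xi$ contains the initial condition and the noise, and may be deterministic. Equation \eqref{eq:gen} has a unique solution by Picard iteration. The class contains \eqref{eq:K} for all $K$ and $\sigma$. It also contains every translation invariant finite range model with a Lipschitz coupling function of the phase differences, including models with phase lags or nonreciprocal interactions.

Let $\cP$ be the compact space of probability measures on $(\R/2\pi\Z)^{\Z^d}$, with the weak topology. The rotation $R_\alpha$ acts on $\cP$ by adding $\alpha$ to all the phases. The \emph{quenched law} $\mu_t^\omega\in\cP$ is the law of $\theta(t)$ modulo $2\pi$, given $\omega$.

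\subsubsection{Dimensions one and two}
\begin{theorem}\label{th:main}
Let $d\le2$. For every admissible frequency law and every local rotation invariant dynamics, the following holds for almost every $\omega$: the set of limit points of $\mu^\omega_t$ as $t\to\infty$ is invariant under all the rotations $R_\alpha$.

In particular, if $\mu_t^\omega$ converges, its limit is rotation invariant. If $\E[e^{i\theta_x(t)}\mid\omega]$ converges for some $x$, its limit is $0$.
\end{theorem}

The theorem also holds in a frame turning at any deterministic speed $\Omega$, since one may subtract $\Omega t\mathbf e$ from $\xi$. The next statement concerns time averages along a single trajectory, and treats all speeds at once. Put
\[
a_x(\Omega)=\lim_{t\to\infty}\frac1t\int_0^te^{i(\theta_x(s)-\Omega s)}\dd s
\]
when the limit exists, and $a_x(\Omega)=0$ otherwise. Thus $a_x(\Omega)\ne0$ means that the oscillator at $x$ has a well defined mean phase relative to a clock of frequency $\Omega$.

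\begin{proposition}[No macroscopic locking to a clock]\label{prop:lock}
Consider \eqref{eq:K} on $\Z^d$, $d\le2$, with an admissible frequency law and a translation invariant ergodic initial condition. For every $K>0$ and $\sigma\ge0$, almost surely,
\[
\lim_{\ell\to\infty}\ \sup_{\Omega\in\R}\ \frac1{(2\ell+1)^d}\sum_{x\in[-\ell,\ell]^d}|a_x(\Omega)|=0 .
\]
\end{proposition}

\begin{remark}\label{rem:sharp}
Theorem \ref{th:main} is false in every dimension $d\ge3$. Section \ref{sec:example} gives a local rotation invariant dynamics with Gaussian frequencies for which $\theta_x(t)\to0$ almost surely for all $x$.
\end{remark}

\subsubsection{Strong coupling in all dimensions}
We return to \eqref{eq:K}. For a constant $c_0>0$, set
\begin{equation}\label{eq:T}
T=\begin{cases}
K^3,& d=1,\\
\exp(c_0\sqrt K),& d=2,\\
\exp\big(c_0K^2/(1+\sigma^2K)\big),& d\ge3 .
\end{cases}
\end{equation}

\begin{theorem}\label{th:strong}
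For every $d\ge1$ there are $c_0,\kappa,C>0$ with the following property. Let the frequencies be standard Gaussian, and let $\theta(0)=0$, $K\ge1$, $\sigma\in[0,1]$ and $L\ge3$. Suppose that
\begin{equation}\label{eq:range}
\text{either}\quad Kt\le T,\qquad\text{or}\quad\sigma=0\ \text{ and }\ L^2\le T .
\end{equation}
Then
\[
\E\big|Z_L(t)-Z_L^{\rm lin}(t)\big|\le CK^{-\kappa}.
\]
On $\Z^d$ one has $|m(t)-e^{-V(t)/2}|\le CK^{-\kappa}$ whenever $Kt\le T$.
\end{theorem}

The second alternative in \eqref{eq:range} puts no restriction on $t$. Note that $Z_L^{\rm lin}$ does not involve the Brownian motions. As in \cite{LP}, the disorder alone determines the leading order.

\begin{corollary}[Infinite volume]\label{cor:Z}
In the setting of Theorem \ref{th:strong}, let $K\to\infty$.
\begin{enumerate}
\item If $d\le3$, then for each $s\ge0$
\[
m\big(sK^{d/(4-d)}\big)\to\exp\big(-b_d\,s^{2-d/2}\big),\qquad b_d=\frac12\int_0^1\!\!\int_0^1\frac{\dd y\dd y'}{(4\pi(y+y'))^{d/2}} .
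\]
Moreover $m(t)\to0$ whenever $K^{d/(4-d)}\ll t\le T/K$.
\item If $d=4$, $\sigma^2\le1/K$ and $0<s<c_0/2$, then $m(e^{sK^2})\to\exp(-s/(32\pi^2))$.
\item If $d\ge5$, then $m(t)\to1$ uniformly in $t\le T/K$.
\end{enumerate}
\end{corollary}

\begin{corollary}[Infinite time]\label{cor:torus}
In the setting of Theorem \ref{th:strong}, let $\sigma=0$ and let $K,L\to\infty$ with $L^2\le T$. Then
\[
\limsup_{t\to\infty}\E\big||Z_L(t)|-r_*\big|\longrightarrow0
\]
in each of the following cases.
\begin{enumerate}
\item $d\le3$, with $r_*=0$ if $K\ll L^{2-d/2}$ and $r_*=1$ if $K\gg L^{2-d/2}$.
\item $d=4$ and $K^{-2}\log L\to s$, with $r_*=\exp(-s/(16\pi^2))$.
\item $d\ge5$, with $r_*=1$.
\end{enumerate}
\end{corollary}

For $d\ge3$ the condition $L^2\le T$ reads $K\ge C\sqrt{\log L}$. Up to the constant, this is the whole range in which complete locking is possible. Indeed, the largest frequency is of order $\sqrt{\log L}$, while the coupling force is at most $2dK$.

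\subsubsection{What remains open}
These results do not settle the full conjecture of \cite{HPC}, which concerns a fixed coupling with both the volume and the time infinite. Theorem \ref{th:main} is in that regime and excludes convergence to an ordered state. It does not show that $m(t)\to0$ in $d=2$, and it leaves room for ordered limit points whose direction keeps wandering. For $d\ge3$ we need \eqref{eq:range}. We do not treat frequency entrainment, which only asks for equal mean velocities.

\subsection{Links with existing models}

\subsubsection{Oscillator lattices}
Strogatz and Mirollo \cite{SM} proved that, at fixed coupling, the probability of complete locking vanishes as the lattice grows. Daido \cite{Daido} proved the absence of macroscopic entrainment for $d=1$ and gave a renormalization argument in higher dimensions. The power law in Corollary \ref{cor:torus}(2) was derived from \eqref{eq:lin}, and checked numerically, by Hong, Park and Choi \cite{HPC}. Vortices in the planar model are studied numerically in \cite{Lee}, and Ikeda \cite{Ikeda} shows that hyperuniform frequencies can restore order even on the line. We know of no earlier theorem that excludes convergence to a partially synchronized state in $d=2$ at arbitrary coupling, or that proves the predictions of \cite{HPC} for the sine coupling.

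\subsubsection{Other systems out of equilibrium}
The Mermin--Wagner theorem is not expected to hold for general driven systems, with flocking as the standard example \cite{TT}. In Theorem \ref{th:main} the obstruction comes from the disorder alone. The combination of finite speed of propagation with an inexpensive change of measure goes back to Mountford \cite{Mo} and Ram\'{\i}rez and Varadhan \cite{RV}, who used it to exclude periodic behavior of one-dimensional particle systems. Shifting the disorder by $O(1/\ell)$ in a planar box of side $\ell$ is the usual scaling of the Imry--Ma argument \cite{IM,AW}.

\subsubsection{Random interfaces}
In the absence of phase slips, \eqref{eq:K} is the Langevin dynamics of a convex gradient interface in a random field. The equilibrium theory of these interfaces is developed in \cite{vEK,DHP}. In particular, Dario, Harel and Peled \cite{DHP} found the variance of the height up to multiplicative constants, with critical dimension four. Like them, we use the parabolic equation for the linearized dynamics \cite{FS,GOS}. For Theorem \ref{th:strong} we also need the exact leading order, a bound on the characteristic function when the variance is large, and a bound on slips over the whole time range.

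\subsection{Shifting the frequencies}
Adding $h$ to every frequency rotates the solution by $ht$. Near the origin and up to time $t$, it suffices to do this in a ball of radius $Ct$. A rotation by any prescribed angle needs $|h|\le2\pi/t$, so the change of measure has a cost of order $t^{d-2}$.

For $d=2$ this cost is bounded but does not tend to zero. Moreover, the times at which $\mu_t^\omega$ comes near a given limit point may be sparse and random. We deal with both points by distributing a unit weight over the dyadic time scales. The weights are built from rotation invariant quantities, so the shift hardly changes them.

\subsection{Removing the phase slips}\label{sec:trunc}
For Theorem \ref{th:strong} we measure time in units of $1/K$, here and in Sections \ref{sec:slips} and \ref{sec:linear}. The coupling becomes $1$, the frequencies become $\eps\omega_x$ and the noise amplitude becomes $\eta$, where
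\[
\eps=1/K,\qquad\eta=\sigma/\sqrt K\le\sqrt\eps .
\]
The first alternative in \eqref{eq:range} becomes $t\le T$. We may assume that $\eps$ is small.

Write $\nabla_if(x)=f(x+e_i)-f(x)$ and let $\nabla^*$ be the adjoint of $\nabla$, so that $\Delta=-\nabla^*\nabla$. We regard $\nabla f$ as a function on edges. Given $\beta\in(0,1/2]$, choose a smooth odd function $\psi$ with $\psi(y)=y$ for $|y|\le\beta$ and $|\psi(y)|\le\min(|y|,2\beta)$. Set $\varphi(y)=\int_0^y\cos\psi$ and $\delta=2\beta^2$. Then
\begin{equation}\label{eq:phi}
\varphi=\sin\ \text{ on }[-\beta,\beta],\qquad0\le1-\varphi'(y)\le\min(y^2,\delta).
\end{equation}
On $\T_L$ define the truncated dynamics
\begin{equation}\label{eq:trunc}
\dd\tilde\theta=\eps\omega\dd t-\nabla^*\varphi(\nabla\tilde\theta)\dd t+\eta\dd B,\qquad\tilde\theta(0)=0,
\end{equation}
with order parameter $\tilde Z_L$. The fields $\theta$ and $\tilde\theta$ have the same spatial mean $\bar\theta$. The estimate on the torus in Theorem \ref{th:strong} follows from the next two propositions.

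\begin{proposition}\label{prop:slips}
One can choose $c_0=c_0(d)$ and $\beta=\beta(d,\eps)$ so that, under \eqref{eq:range},
\[
\E|Z_L(t)-\tilde Z_L(t)|\le C\eps^{3/4},\qquad\sup_{s\le t}\ \max_e\ \E|\nabla\tilde\theta(s,e)|^4\le C\eps^{2/5}.
\]
\end{proposition}

\begin{proposition}\label{prop:linear}
With this choice and under \eqref{eq:range}, $\E|\tilde Z_L(t)-Z_L^{\rm lin}(t)|\le C\eps^\kappa$, where $\kappa=1/(20\max(d,3))$.
\end{proposition}

\subsection{Organization of the rest of the paper}
Section \ref{sec:low} proves the statements for $d\le2$ and Remark \ref{rem:sharp}. Section \ref{sec:slips} proves Proposition \ref{prop:slips}. Section \ref{sec:linear} proves Proposition \ref{prop:linear}, and Section \ref{sec:asym} completes the proof of Theorem \ref{th:strong} and its corollaries. The parabolic estimates are collected in the appendix.

\section{Absence of a limiting phase in dimensions one and two}\label{sec:low}

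\subsection{Local rotations}
Let $v$ be the Lipschitz constant of $F$. If $X=\zeta+\int_0^\cdot F(X)$ and $X'=\zeta'+\int_0^\cdot F(X')$, Gronwall's lemma gives
\begin{equation}\label{eq:gronwall}
\|X(t)-X'(t)\|_*\le e^{vt}\sup_{s\le t}\|\zeta(s)-\zeta'(s)\|_* .
\end{equation}
Let $X^\omega$ be the solution of \eqref{eq:gen}. Put
\[
\Lambda_n=\{x:|x|\le(2v+2)2^n\},\qquad S_n^h\omega=\omega+h\ind_{\Lambda_n}.
\]
The solution with frequencies $\omega_x+h$ at all sites is $X^\omega(t)+ht\mathbf e$. We have $\sum_{|x|>\ell}e^{-|x|}\le Ce^{-\ell/2}$, so \eqref{eq:gronwall} yields
\begin{equation}\label{eq:boost}
\big\|X^{S_n^h\omega}(t)-X^\omega(t)-ht\mathbf e\big\|_*\le Ce^{-2^n}\qquad\text{for }t\le2^n,\ |h|\le4\pi2^{-n}.
\end{equation}
The constant does not depend on $\omega$ or $\xi$.

Let $\dist$ be the Wasserstein distance on $\cP$ for the cost $\sum_xe^{-|x|}|e^{i\theta_x}-e^{i\theta'_x}|$. It induces the weak topology. Each $R_\alpha$ is an isometry, and $\dist(R_\alpha\mu,\mu)\le C|\alpha|$. Coupling the two solutions through the same $\xi$ gives, in the range of \eqref{eq:boost},
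\begin{equation}\label{eq:boostlaw}
\dist\big(\mu_t^{S_n^h\omega},R_{ht}\mu_t^\omega\big)\le Ce^{-2^n}.
\end{equation}

\subsection{The cost of a shift}
The next lemma is the only place where $d\le2$ is used. Its bound is linear in $\E\Phi$, which will allow us to sum over scales. To obtain this we let the sign of the shift depend on $\omega$.

\begin{lemma}\label{lem:shift}
Let $d\le2$. There is a constant $C$ such that, for every $n\ge0$, every finite nonempty set $\cE\subset[0,4\pi2^{-n}]$ and every measurable $\Phi\ge0$,
\[
\E\Big[\min_{\pm}\ \max_{h\in\cE}\ \Phi(S_n^{\pm h}\omega)\Big]\le C\,|\cE|\ \E\Phi .
\]
\end{lemma}

\begin{proof}
Let $\rho_h(\omega)=\prod_{x\in\Lambda_n}g(\omega_x+h)/g(\omega_x)$. A change of variables gives $\E[\rho_h\,\Phi(S_n^h\omega)]=\E\Phi$. With $Y=\sum_{x\in\Lambda_n}(\log g)'(\omega_x)$, admissibility gives
\[
\log\rho_h\ge hY-\tfrac12\gamma h^2|\Lambda_n| .
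\]
Since $|\Lambda_n|\le C4^n$, there is $c>0$ such that $\rho_h\ge c$ whenever $|h|\le4\pi2^{-n}$ and $hY\ge0$. Choose the sign to be that of $Y$. The quantity in the expectation is then at most $c^{-1}\sum_{h\in\cE\cup(-\cE)}\rho_h\,\Phi(S_n^h\omega)$, and the lemma follows.
\end{proof}

We call \emph{test function} a nonnegative bounded Lipschitz function $f$ of finitely many frequencies. For two events $A$ and $H$ depending on $\omega$,
\begin{equation}\label{eq:test}
\E[f\ind_A]\le C\,\E[f\ind_H]\ \text{ for all test functions }f\quad\Longrightarrow\quad\P(A\setminus H)=0,
\end{equation}
provided $C$ does not depend on $f$. This is seen by approximating $\ind_{H^c}$ in $L^1$ by test functions.

\subsection{Proof of Theorem \ref{th:main}}
Fix $\nu\in\cP$ and put
\[
d_t=\dist(\mu_t^\omega,\nu),\qquad D_t=\min_\alpha\dist(R_\alpha\mu_t^\omega,\nu)\le d_t .
\]
Both are continuous in $t$. We show that almost surely
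\begin{equation}\label{eq:liminf}
\liminf_{t\to\infty}d_t=\liminf_{t\to\infty}D_t .
\end{equation}

Fix $b,\delta>0$ and let $A=\{\liminf_tD_t<b\}$. Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $1$ on $(-\infty,b]$ and to $0$ on $[b+\delta,\infty)$. For a large integer $n_0$, define $M_{n_0}=0$ and, for $n>n_0$,
\[
M_n=\max_{2^{n_0}\le t\le2^n}\chi(D_t),\qquad w_n=M_n-M_{n-1}.
\]
The weights $w_n$ are nonnegative. Their sum is at most $1$, and it equals $1$ on $A$. The function $\mu\mapsto\min_\alpha\dist(R_\alpha\mu,\nu)$ is $1$-Lipschitz and rotation invariant. Hence \eqref{eq:boostlaw} implies, for each test function $f$,
\begin{equation}\label{eq:weights}
\big|(fw_n)(S_n^h\omega)-(fw_n)(\omega)\big|\le C_f2^{-n}\qquad\text{for }|h|\le4\pi2^{-n},
\end{equation}
where $C_f$ does not depend on $n$, $n_0$ or $\omega$.

Let $H_n$ be the event that $d_t\le b+2\delta$ for some $t\in[2^{n-1},2^n]$. For an integer $J$ let
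\[
\cE_n=\{4\pi2^{-n}j/J:\ 0\le j\le J\}.
\]
Suppose that $w_n(\omega)>0$. Then there are $t\in[2^{n-1},2^n]$ and $\alpha$ with $\dist(R_\alpha\mu_t^\omega,\nu)<b+\delta$. For either sign, the angles $\pm ht$, $h\in\cE_n$, come within $4\pi/J$ of $\alpha$ modulo $2\pi$. Fix $J$ large in terms of $\delta$, and take $n_0$ large. By \eqref{eq:boostlaw}, for either sign there is $h\in\cE_n$ with $S_n^{\pm h}\omega\in H_n$.

Set $\Phi=fw_n\ind_{H_n}$. Together with \eqref{eq:weights}, the preceding paragraph shows that
\[
\min_\pm\max_{h\in\cE_n}\Phi(S_n^{\pm h}\omega)\ge(fw_n)(\omega)-C_f2^{-n}.
\]
This inequality is trivially true when $w_n(\omega)=0$. Lemma \ref{lem:shift} gives
\[
\E[fw_n]\le C'\,\E[fw_n\ind_{H_n}]+C_f2^{-n},
\]
with $C'$ independent of $f$, $n$ and $n_0$. Summing over $n>n_0$, we get
\[
\E[f\ind_A]\le C'\,\E\big[f\ind_{\bigcup_{n>n_0}H_n}\big]+C_f2^{-n_0}.
\]
Let $n_0\to\infty$ and apply \eqref{eq:test} with $H=\limsup_nH_n$. Almost surely on $A$, we obtain $\liminf_td_t\le b+2\delta$. Letting $b$ and $\delta$ run over the positive rationals proves \eqref{eq:liminf}.

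Both sides of \eqref{eq:liminf} are $1$-Lipschitz in $\nu$, and $\cP$ is separable. So almost surely \eqref{eq:liminf} holds for all $\nu$ simultaneously. If $\nu$ is a rotation of a limit point, the right side vanishes. Then the left side vanishes, and $\nu$ is a limit point.

Finally, suppose that $\E[e^{i\theta_x(t)}\mid\omega]\to z$. Then $e^{i\theta_x}$ has mean $z$ under every limit point $\nu$. It also has mean $z$ under $R_\pi\nu$, so $z=-z$. \qed

\subsection{Proof of Proposition \ref{prop:lock}}
We first fix $\Omega$ and show that $a_0(\Omega)=0$ almost surely. Condition on $\theta(0)$ and $B$. Let
\[
Y_t(\omega)=\frac1t\int_0^te^{i(\theta_0(s)-\Omega s)}\dd s,
\]
and let $A$ be the event that $Y_t$ converges. Put $h_n=2\pi2^{-n}$. On $A$, the estimate \eqref{eq:boost} and an integration by parts give
\[
Y_{2^n}(S_n^{\pm h_n}\omega)=2^{-n}\int_0^{2^n}e^{\pm ih_ns}\dd(sY_s(\omega))+o(1)\longrightarrow a_0(\Omega)\int_0^1e^{\pm2\pi iy}\dd y=0 .
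\]
Apply Lemma \ref{lem:shift} with $\cE=\{h_n\}$ and $\Phi=f\ind_{\{|Y_{2^n}|\le\delta\}}$, and let $n\to\infty$. This gives $\E[f\ind_A]\le C\,\E[f\ind_H]$, where $H$ is the event that $|Y_{2^n}|\le\delta$ for infinitely many $n$. By \eqref{eq:test}, $|a_0(\Omega)|\le\delta$ almost surely. Since $\delta$ is arbitrary, $a_0(\Omega)=0$ almost surely.

Now fix $\delta>0$ and let $\Sigma_x=\{\Omega:|a_x(\Omega)|>\delta\}$. By Bessel's inequality, $\Sigma_x$ has at most $\delta^{-2}$ points. The relation $\Omega\in\Sigma_0$ is Borel with finite sections, so $|\Sigma_0\cap I|$ is measurable for every Borel set $I$ (Lusin--Novikov theorem). The measure $I\mapsto\E|\Sigma_0\cap I|$ is finite, and it has no atoms by the first step. Partition $\R$ into finitely many intervals $I_j$ of measure at most $\delta$. For $\Omega\in I_j$ we have
\[
|a_x(\Omega)|\le\delta+|\Sigma_x\cap I_j| .
\]
The field $(\theta(0),\omega,B)$ is ergodic, as the product of an ergodic field and an i.i.d.\ field. Applying the ergodic theorem for each $j$, we find that the upper limit of the quantity in the proposition is at most $2\delta$. \qed

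\subsection{A counterexample in dimension three and above}\label{sec:example}
Let $d\ge3$ and $q=2$, take standard Gaussian frequencies, and consider
\[
\partial_t\theta=\omega+z+\Delta\theta,\qquad\partial_tz=\Delta\theta,\qquad\theta(0)=z(0)=0 .
\]
This is a local rotation invariant dynamics. The field $\theta(t)$ is obtained from $\omega$ by the Fourier multiplier $y(t,k)$ that solves $y''+\lambda y'+\lambda y=0$ with $y(0)=0$ and $y'(0)=1$.

For small $\lambda$ the characteristic roots are $-\lambda/2\pm i\sqrt{\lambda-\lambda^2/4}$. On compact subsets of $(0,4d]$ the equation is uniformly exponentially stable. Hence $\lambda y^2+(y')^2\le Ce^{-c\lambda t}$. Integrating over $k$ gives
\[
\E\theta_x(t)^2+\E(\partial_t\theta_x(t))^2\le Ct^{1-d/2},\qquad t\ge1 .
\]
These variables are Gaussian. Therefore $\sup_{[n,n+1]}|\theta_x|\le|\theta_x(n)|+\int_n^{n+1}|\partial_t\theta_x|$ has an eighth moment of order at most $n^{-2}$. It follows that $\theta_x(t)\to0$ almost surely.

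\section{Controlling the phase slips}\label{sec:slips}
From now on, constants depend only on $d$. The norms $\|\cdot\|_p$ and the scalar product refer to the counting measure on the sites or edges of $\T_L$.

\subsection{The linearized dynamics}
Fix $t$ and $f:\T_L\to\R$. Let $w$ solve
\begin{equation}\label{eq:adj}
\partial_\tau w=-\nabla^*(a\nabla w),\qquad w(0)=f,\qquad a(\tau,e)=\varphi'\big(\nabla\tilde\theta(t-\tau,e)\big)\in[1-\delta,1].
\end{equation}
Perturb $\omega$ in the direction $\omega'$ and $B$ in the direction $\int_0^\cdot b$. Differentiating \eqref{eq:trunc} and pairing with $w$, we find that the derivative of $\langle f,\tilde\theta(t)\rangle$ is
\[
\int_0^t\langle w(\tau),\eps\omega'+\eta b(t-\tau)\rangle\dd\tau .
\]
So the Cameron--Martin gradient $D=(D_\omega,D_B)$ of $\langle f,\tilde\theta(t)\rangle$ satisfies
\begin{equation}\label{eq:D}
D_\omega\langle f,\tilde\theta(t)\rangle=\eps\int_0^tw(\tau)\dd\tau,\qquad\big|D_B\langle f,\tilde\theta(t)\rangle\big|^2=\eta^2\int_0^t\|w(\tau)\|_2^2\dd\tau .
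\end{equation}

We use two standard inequalities for a centered functional $Y$ of Gaussian variables \cite{Bog}. The Poincar\'e inequality states that $\E Y^2\le\E|DY|^2$. The concentration inequality states that if $|DY|\le\cL$ for a constant $\cL$, then
\[
\|Y\|_{\rm sg}:=\sup_{p\ge2}p^{-1/2}(\E|Y|^p)^{1/p}\le C\cL .
\]
Recall that $\|Y\|_{\rm sg}\le\cL$ implies $\P(|Y|>y)\le Ce^{-cy^2/\cL^2}$.

\subsection{Proof of Proposition \ref{prop:slips}}
\textbf{First step: concentration of the gradient.}
Let $T_1=T^{11/10}$. Let $C_0$ be the constant of Lemma \ref{lem:dipole}, and assume that $C_0\delta\le1/50$. Take $f=\nabla^*\ind_{\{e\}}$ in \eqref{eq:D}. Lemma \ref{lem:dipole} shows that $|D\nabla\tilde\theta(t,e)|\le C\cL$ for $t\le T_1+1$, where
\[
\cL=\eta+\eps\int_0^{T_1+1}(1+\tau)^{-d/4-1/2+C_0\delta}\dd\tau .
\]
By translation invariance, $\nabla\tilde\theta(t,e)$ is centered. Hence $\|\nabla\tilde\theta(t,e)\|_{\rm sg}\le C\cL$.

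We pass to suprema over time. Since $|\varphi(y)|\le|y|$, equation \eqref{eq:trunc} bounds $\sup_{s\in[n,n+1]}|\nabla\tilde\theta(s,e)|$ by
\[
|\nabla\tilde\theta(n,e)|+2\sum_{e'}\int_n^{n+1}|\nabla\tilde\theta(s,e')|\dd s+\eps|\nabla\omega(e)|+\eta\sup_{s\in[n,n+1]}|\nabla B(s,e)-\nabla B(n,e)|,
\]
where $e'$ runs over the edges that meet $e$. The triangle inequality gives, for integers $n\le T_1$,
\begin{equation}\label{eq:sg}
\Big\|\sup_{s\in[n,n+1]}|\nabla\tilde\theta(s,e)|\Big\|_{\rm sg}\le C\cL .
\end{equation}

\textbf{Second step: choice of the parameters.}
For $d\ne2$ let $\beta\le1/2$ be a constant with $C_0\delta\le1/50$. For $d=2$ let $\beta=\eps^{1/4}$, so that $T_1^{C_0\delta}\le C$. With constants that are uniform in $c_0\le1$, for $\eps$ small,
\[
\cL\le C\eps^{1/10}\ \ (d=1),\qquad\cL\le C\eps^{1/2}\ \ (d=2),\qquad\cL\le C(\eps+\eta)\ \ (d\ge3).
\]
For $d=1$ we used $3.3\,(1/4+1/50)<0.9$. In all dimensions $\cL\le C\eps^{1/10}$, which gives the bound on the fourth moment for times up to $T_1$.

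Let $v=v(d)$ be a Lipschitz constant for $\theta\mapsto-\nabla^*\sin\nabla\theta$ in the norm $\|\cdot\|_*$ on $\T_L$. Put $\ell=(2v+2d)T_1$. Let $G$ be the event that $|\nabla\tilde\theta(s,e)|\le\beta/2$ for all $s\le T_1$ and all edges $e$ that meet $\{|x|\le\ell\}$. By \eqref{eq:sg},
\[
\P(G^c)\le CT_1^{d+1}\exp(-c\beta^2/\cL^2).
\]
In the three cases, the ratio $\beta^2/\cL^2$ is at least $c\eps^{-1/5}$, $c\eps^{-1/2}$ and $c/(\eps^2+\eta^2)$. The corresponding values of $\log T$ are $3\log(1/\eps)$, $c_0\eps^{-1/2}$ and $c_0/(\eps^2+\eta^2)$. So if $c_0$ is small enough, $\P(G^c)\le C\eps$.

\textbf{Third step: times up to $T_1$.}
The process $\tilde\theta$ solves the equation for $\theta$ with the additional force $\nabla^*(\sin-\varphi)(\nabla\tilde\theta)$. On $G$ this force vanishes in $\{|x|\le\ell\}$. Elsewhere its absolute value has bounded expectation. By \eqref{eq:gronwall}, for $t\le T_1$,
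\[
\E\big[|\theta_0(t)-\tilde\theta_0(t)|\ind_G\big]\le CT_1e^{vT_1-\ell/2}\le C\eps .
\]
By translation invariance, $\E|Z_L(t)-\tilde Z_L(t)|\le\E|e^{i\theta_0(t)}-e^{i\tilde\theta_0(t)}|\le C\eps$.

\textbf{Fourth step: all times.}
Suppose that $\sigma=0$ and $L^2\le T$. Then $\{|x|\le\ell\}$ is the whole torus. The velocity $y=\partial_t\tilde\theta$ solves
\[
\partial_ty=-\nabla^*\big(\varphi'(\nabla\tilde\theta)\nabla y\big),\qquad y(0)=\eps\omega .
\]
The Poincar\'e inequality on the torus gives $\|y(s)-\bar y\|_2\le\eps\|\omega\|_2e^{-cs/L^2}$. Therefore
\[
\sup_{s\ge T_1}\|\nabla\tilde\theta(s)-\nabla\tilde\theta(T_1)\|_\infty\le C\eps L^2\|\omega\|_2\exp(-cT^{1/10}).
\]
The right side has $L^4(\P)$ norm at most $C\eps$. This extends the bound on the fourth moment to all times. It also shows that, outside an event of probability $C\eps+C\eps/\beta\le C\eps^{3/4}$, all the gradients of $\tilde\theta$ stay in $[-\beta,\beta]$ forever. When they do, $\theta=\tilde\theta$ at all times. \qed

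\section{Comparison with the linear dynamics}\label{sec:linear}
We prove Proposition \ref{prop:linear}. Put $d'=\max(d,3)$ and
\begin{equation}\label{eq:A}
R=\min(\sqrt{1+t},L),\qquad A(R)=\begin{cases}R^{4-d},&d\le3,\\ \log(2R),&d=4,\\ 1,&d\ge5.\end{cases}
\end{equation}
Let $\cV=\eps^2A(R)$ and $\kappa_0=2/(5d')=8\kappa$.

\textbf{First step: the response to the disorder is almost linear.}
Let
\[
W_x=(\tilde\theta_x(t)-\bar\theta(t))-(u_x(t)-\bar u(t)).
\]
This variable is centered, by translation invariance. Let $w$ solve \eqref{eq:adj} with $f=\ind_{\{0\}}$. By \eqref{eq:D},
\[
D_\omega W_0=\eps\int_0^t(w(\tau)-p_\tau)\dd\tau,\qquad|D_BW_0|^2=\eta^2\int_0^t\|w(\tau)-L^{-d}\|_2^2\dd\tau .
\]
By \eqref{eq:phi} and Proposition \ref{prop:slips}, $\E(1-a(\tau,e))^2\le C\eps^{2/5}$. So Lemma \ref{lem:green} gives $\E|D_\omega W_0|^2\le C\eps^{2\kappa_0}\cV$.

By \eqref{eq:l2}, the integral in $|D_BW_0|^2$ is at most $CR$, $C\log(2R)$ or $C$ for $d=1$, $d=2$ or $d\ge3$. In each case it is at most $CA(R)^{1/3}$. Since $\eta^2\le\eps$, we get $|D_BW_0|^2\le C\eps^{1/3}\cV^{1/3}$. As $2\kappa_0<1/3$, the Poincar\'e inequality yields, for every $x$,
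\begin{equation}\label{eq:W}
\E W_x^2\le\E|DW_x|^2\le C\eps^{2\kappa_0}(1+\cV).
\end{equation}
If $\cV\le\eps^{-\kappa_0}$, then $\E|\tilde Z_L-Z_L^{\rm lin}|\le\E|W_0|\le C\eps^{\kappa_0/2}$, as required. This covers $d\ge4$, where \eqref{eq:range} implies $\cV\le C$.

\textbf{Second step: large variance.}
Let $d\le3$ and $\cV>\eps^{-\kappa_0}$. Then $L\ge R\ge\eps^{-2/3}$. We show that both order parameters are small.

Write $U=u_x(t)-u_0(t)=\langle h,\omega\rangle$, with $h$ deterministic. Its variance is
\[
V_x=\|h\|_2^2=\frac{2\eps^2}{L^d}\sum_{k\ne0}\Big(\frac{1-e^{-\lambda(k)t}}{\lambda(k)}\Big)^2(1-\cos k\cdot x).
\]
We claim that, for $d\le3$ and $R\ge3$,
\begin{equation}\label{eq:Vx}
V_x\ge c\,\cV\,(|x|/L)^2 .
\end{equation}
Keep only the modes $k=2\pi j/L$ with $|j|_\infty\le n:=\lfloor L/R\rfloor$. There are at least $(L/R)^d$ of them, and for each nonzero one the squared fraction is at least $cR^4$. Grouping consecutive terms in pairs gives, for $|y|\le\pi$,
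\[
\Big|\frac1{2n+1}\sum_{j=-n}^ne^{ijy}\Big|\le\frac{2n\cos(y/2)+1}{2n+1}\le1-cy^2 .
\]
So the average of $1-\cos k\cdot x$ over the retained modes is at least $c(|x|/L)^2$. This proves \eqref{eq:Vx}.

Let $Y=\tilde\theta_x(t)-\tilde\theta_0(t)=U+W_x-W_0$. Gaussian integration by parts in $\omega$, as in Stein's method, gives
\[
\E[Ue^{iY}]=iV_x\,\E e^{iY}+i\,\E\big[\langle h,D_\omega(W_x-W_0)\rangle e^{iY}\big].
\]
By the Cauchy--Schwarz inequality, \eqref{eq:W} and \eqref{eq:Vx}, for $x\ne0$,
\[
|\E e^{iY}|\le V_x^{-1/2}\big(1+C\eps^{\kappa_0}\cV^{1/2}\big)\le C\eps^{\kappa_0/2}\frac L{|x|}.
\]
The average of $\E e^{iY}$ over $x\in\T_L$ is $\E|\tilde Z_L|^2$. The sites with $|x|\le\eps^{\kappa_0/4}L$ form a fraction at most $C(\eps^{\kappa_0/4}+1/L)$ of the torus. Hence $\E|\tilde Z_L|^2\le C\eps^{\kappa_0/4}$. The same argument with $W=0$ applies to $Z_L^{\rm lin}$. We conclude that $\E|\tilde Z_L-Z_L^{\rm lin}|\le C\eps^{\kappa_0/8}$. \qed

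\section{Asymptotics of the order parameter}\label{sec:asym}
We return to the time unit of \eqref{eq:K}.

\subsection{Infinite volume}
Restrict $\omega$ and $B$ to a centered box of side $L$ and extend them periodically. The corresponding solution on $\Z^d$ is the solution on $\T_L$. By \eqref{eq:gronwall}, at fixed $t$ its value at the origin converges in probability to $\theta_0(t)$ as $L\to\infty$. Its spatial mean $t\bar\omega+\sigma\bar B(t)$ tends to $0$ in probability. Thus $\E Z_L(t)\to m(t)$, and likewise $\E Z_L^{\rm lin}(t)\to e^{-V(t)/2}$. This completes the proof of Theorem \ref{th:strong}.

As $Kt\to\infty$, formula \eqref{eq:V} gives
\[
V(t)\sim2b_dK^{-d/2}t^{2-d/2}\quad(d\le3),\qquad V(t)\sim\frac{\log(Kt)}{16\pi^2K^2}\quad(d=4).
\]
For $d\ge5$ it gives $V(t)\le CK^{-2}$ for all $t$. Corollary \ref{cor:Z} follows.

\subsection{Infinite time}
By Theorem \ref{th:strong}, it suffices to prove Corollary \ref{cor:torus} for $Z_L^{\rm lin}$. As $t\to\infty$, the field $u-\bar u$ converges to a centered Gaussian field with covariance
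\[
\Gamma(x)=K^{-2}L^{-d}\sum_{k\ne0}\lambda(k)^{-2}e^{ik\cdot x}.
\]
Let $Z$ be the order parameter of this field.

Let $d\le3$. Then $\Gamma(0)\le CL^{4-d}/K^2$, so $Z\to1$ in $L^1$ if $K\gg L^{2-d/2}$. If $K\ll L^{2-d/2}$, then \eqref{eq:Vx} with $R=L$ shows that $\E|Z|^2=L^{-d}\sum_xe^{-V_x/2}\to0$.

Let $d\ge4$. Then $\E Z=e^{-\Gamma(0)/2}$. Since $|\Gamma(x)|\le\Gamma(0)$,
\[
\Var Z=L^{-d}\sum_xe^{-\Gamma(0)}\big(e^{\Gamma(x)}-1\big)\le L^{-d}\sum_x|\Gamma(x)|\le\frac1{K^2}\Big(L^{-2d}\sum_{k\ne0}\lambda(k)^{-4}\Big)^{1/2}\le\frac C{K^2}.
\]
Finally, $\Gamma(0)\sim(8\pi^2K^2)^{-1}\log L$ for $d=4$, and $\Gamma(0)\le CK^{-2}$ for $d\ge5$. \qed

\appendix
\section{Parabolic estimates}
Throughout the appendix, $a(\tau,e)\in[1-\delta,1]$ is continuous in $\tau$, $\delta\le1/2$, and $w$ solves
\begin{equation}\label{eq:par}
\partial_\tau w=-\nabla^*(a\nabla w)
\end{equation}
on $\T_L$. This evolution preserves positivity and total mass, so $\|w(\tau)\|_1$ is nonincreasing. Constants do not depend on $a$, $\delta$ or $L$.

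\subsection{Energy bounds}
We use the Nash--Aronson estimate \cite[Proposition B.3]{GOS}, also recalled in \cite[Proposition A.2]{DHP}. It states that the solution of \eqref{eq:par} on $\Z^d$ with $w(0)=\ind_{\{0\}}$ satisfies
\begin{equation}\label{eq:NA}
0\le w(\tau,x)\le C(1+\tau)^{-d/2}\exp\big(-c|x|/\sqrt{1+\tau}\big).
\end{equation}
Extending $a$ periodically and summing over translates gives the same bound on $\T_L$ for $\tau\le4L^2$.

For $r\in\{1,2,4,\dots\}$ let $I_r=[r^2-1,4r^2-1]$ and $\varrho_r(x)=(1+|x|/r)^{d+1}$. On an edge, $\varrho_r$ is the mean of its values at the two endpoints. Note that $\sum_e1/\varrho_r(e)\le Cr^d$.

\begin{lemma}\label{lem:energy}
If $w(0)=\ind_{\{0\}}$, then
\begin{gather}
\|w(\tau)-L^{-d}\|_2^2\le C(1+\tau)^{-d/2}e^{-c\tau/L^2},\label{eq:l2}\\
\int_{I_r}\sum_e\varrho_r|\nabla w|^2\dd\tau\le Cr^{-d}e^{-cr^2/L^2}.\label{eq:energy}
\end{gather}
For every solution, every $s\ge0$ and every $\tau\ge1$,
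\begin{equation}\label{eq:smooth}
\int_s^{s+\tau}\|\nabla w\|_1\le C\sqrt\tau\,\|w(s)\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
For $\tau\le L^2$, \eqref{eq:l2} follows from \eqref{eq:NA}. For larger $\tau$ we use
\begin{equation}\label{eq:diss}
\partial_\tau\|w-L^{-d}\|_2^2\le-\|\nabla w\|_2^2\le-cL^{-2}\|w-L^{-d}\|_2^2,
\end{equation}
and absorb a power of $\tau/L^2$ into the exponential.

Let $r\le L$. We have $|\nabla\varrho_r|\le C\varrho_r/r$. Summation by parts and Young's inequality give
\[
\partial_\tau\sum_x\varrho_rw^2\le-\frac12\sum_e\varrho_r|\nabla w|^2+\frac C{r^2}\sum_x\varrho_rw^2 .
\]
By \eqref{eq:NA}, $\sum_x\varrho_rw^2\le Cr^{-d}$ on $I_r$. Integrating over $I_r$ proves \eqref{eq:energy}. For $r>L$ we have $\varrho_r\le C$, and \eqref{eq:energy} follows from \eqref{eq:diss} and \eqref{eq:l2}.

By \eqref{eq:energy} and the Cauchy--Schwarz inequality, $\int_{I_r}\|\nabla w\|_1\le Cr$. Summing over $r\le\sqrt{1+\tau}$ gives \eqref{eq:smooth} for a point mass at time $0$. The general case follows by translation and linearity.
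\end{proof}

\subsection{Decay of a dipole}
The next bound is of Cordes--Nirenberg type: the regularity exponent approaches that of the heat equation as $\delta\to0$.

\begin{lemma}\label{lem:dipole}
There is $C_0=C_0(d)$ such that, if $w(0)=\nabla^*\ind_{\{e\}}$ for an edge $e$, then
\[
\|w(\tau)\|_2\le C(1+\tau)^{-d/4-1/2+C_0\delta}.
\]
\end{lemma}

\begin{proof}
Let the vector field $J$ solve $\partial_\tau J=\Delta J+(1-a)\nabla w$ with $J(0)=\ind_{\{e\}}$, where $\Delta$ acts on each component. Then $\nabla^*J$ and $w$ solve the same inhomogeneous heat equation, so $w=\nabla^*J$. Moreover,
\[
\|J(\tau)\|_1\le Q(\tau):=1+\delta\int_0^\tau\|\nabla w\|_1 .
\]
The heat kernel satisfies $\|\nabla p_s\|_1\le Cs^{-1/2}$. For any $s>0$ we can write
\[
w=e^{s\Delta}\nabla^*J+\int_0^se^{s'\Delta}\nabla^*\nabla w\dd s' .
\]
Hence $\|w\|_1\le Cs^{-1/2}\|J\|_1+Cs^{1/2}\|\nabla w\|_1$. Optimizing over $s$ gives
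\begin{equation}\label{eq:interp}
\|w(\tau)\|_1^2\le C\,Q(\tau)\,\|\nabla w(\tau)\|_1 .
\end{equation}

Set $P_j=2^j\|w(4^j)\|_1$ and $Q_j=Q(4^j)$. By \eqref{eq:smooth}, the integral of $\|\nabla w\|_1$ over $[4^j,4^{j+1}]$ is at most $CP_j$. Integrate \eqref{eq:interp} over this interval, and use that $\|w\|_1$ is nonincreasing. We obtain, with some $C_1\ge2$,
\[
P_{j+1}^2\le C_1Q_{j+1}P_j,\qquad Q_j\le Q_{j+1}\le Q_j+C\delta P_j .
\]
Since $P_0\le2\le C_1Q_0$, induction gives $P_j\le C_1Q_j$ for all $j$. Thus $Q_j\le C(1+C\delta)^j$, and
\[
\|w(\tau)\|_1\le C(1+\tau)^{-1/2+C_0\delta}.
\]
Finally, $w$ has zero sum. So \eqref{eq:l2} and linearity give $\|w(2\tau)\|_2\le C(1+\tau)^{-d/4}\|w(\tau)\|_1$.
\end{proof}

\subsection{Stability of the Green function}
In the last lemma the coefficients are random. They are close to $1$ only in mean square, and no mixing is assumed. The estimate loses no logarithm, which is essential for $d=4$.

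\begin{lemma}\label{lem:green}
Suppose that $\E(1-a(\tau,e))^2\le\alpha^2$ for all $\tau\le t$ and all edges $e$. Let $w(0)=\ind_{\{0\}}$. With $d'=\max(d,3)$, and with $R$ and $A(R)$ as in \eqref{eq:A},
\[
\E\Big\|\int_0^t(w(\tau)-p_\tau)\dd\tau\Big\|_2^2\le C\alpha^{4/d'}A(R).
\]
\end{lemma}

\begin{proof}
Let $H=\int_0^t(w(\tau)-p_\tau)\dd\tau$ and $\Psi=(1-a)\nabla w$. Write $\hat f(k)=\sum_xf(x)e^{-ik\cdot x}$ for $k\in(2\pi/L)\Z^d\cap(-\pi,\pi]^d$. We have $\partial_\tau(w-p)=\Delta(w-p)+\nabla^*\Psi$. By Duhamel's formula, $\hat H(0)=0$ and, for $k\ne0$,
\begin{equation}\label{eq:H}
|\hat H(k)|\le\frac{\min(1,\lambda(k)t)}{\sqrt{\lambda(k)}}\sum_rf_r(k),\qquad f_r(k)=\int_{I_r\cap[0,t]}|\hat\Psi(\tau,k)|\dd\tau .
\end{equation}
Only the values $r\le\sqrt{1+t}$ contribute. For these we may replace $e^{-cr^2/L^2}$ by $Ce^{-cr^2/R^2}$ in \eqref{eq:energy}.

We bound $f_r$ in two ways. First,
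\[
f_r(k)^2\le\Big(\int_{I_r\cap[0,t]}\sum_e\varrho_r|\nabla w|^2\Big)\Big(\int_{I_r\cap[0,t]}\sum_e\frac{(1-a)^2}{\varrho_r}\Big).
\]
The first factor has the deterministic bound \eqref{eq:energy}. The second has expectation at most $C\alpha^2r^{d+2}$. Hence
\begin{equation}\label{eq:f1}
\E f_r(k)^2\le C\alpha^2r^2e^{-cr^2/R^2}.
\end{equation}
Second, by Parseval's identity and \eqref{eq:energy},
\begin{equation}\label{eq:f2}
L^{-d}\sum_kf_r(k)^2\le3r^2\int_{I_r\cap[0,t]}\|\nabla w\|_2^2\le Cr^{2-d}e^{-cr^2/R^2}.
\end{equation}

For $\ell\in\{1,2,4,\dots\}$ consider the shell $\pi/(2\ell)<|k|_\infty\le\pi/\ell$. It is empty if $\ell>L$, and it contains at most $C(L/\ell)^d$ modes. On it, the prefactor in \eqref{eq:H} is at most $C\ell\min(1,R/\ell)^2$. Let $N_{\ell,r}$ be the norm of the term of index $r$ in \eqref{eq:H}, restricted to this shell, for the norm $(\E L^{-d}\sum_k|\cdot|^2)^{1/2}$. By \eqref{eq:f1} and \eqref{eq:f2},
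\[
N_{\ell,r}\le C\ell\min(1,R/\ell)^2\,\min\big(\alpha r\ell^{-d/2},\,r^{1-d/2}\big)\,e^{-cr^2/R^2}.
\]
Put $s=(d'-d)/2\in[0,1]$. With the first entry of the last minimum, use $\min(1,R/\ell)^2\le(R/\ell)^s$. With the second entry, use $\min(1,R/\ell)\le1$ and absorb $(r/R)^s$ into the exponential. This gives
\[
N_{\ell,r}\le C\,R^sr^{2-d'/2}e^{-cr^2/R^2}\,b(r/\ell),\qquad b(y)=\min\big(\alpha y^{d'/2-1},\,y^{-1}\big).
\]
Since $d'>2$, we have $\sum_{n\in\Z}b(2^n)\le C\alpha^{2/d'}$. The shells are disjoint, so Young's convolution inequality in the dyadic indices yields
\[
\E\|H\|_2^2\le\sum_\ell\Big(\sum_rN_{\ell,r}\Big)^2\le C\alpha^{4/d'}R^{d'-d}\sum_rr^{4-d'}e^{-cr^2/R^2}\le C\alpha^{4/d'}A(R).\qedhere
\]
\end{proof}

\end{document}
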